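# Cavity QED at the Bunching Limit: Optimal Multiphoton Correlations from a Single Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level atom dressed by a resonator can emit bunched light, as second-order numerical calculations at ultrastrong coupling have shown. Here we determine how large the effect can be. For a dipole with no static component, in any stationary state without population inversion and at any coupling, we prove that $g^{(2)}\le 1/G^{(1)}$ and $G^{(N)}\le M_N$ for every $N$, with explicit constants $M_N$. All these bounds are optimal. The quantum Rabi model approaches them simultaneously in thermal equilibrium, at arbitrarily weak coupling. The dipole then has the intensity of a saturated emitter and $g^{(N)}(0)=2,10,104,\dots$, against $2,6,24,\dots$ for chaotic light. We also prove that thermal bunching is unbounded at every order for the far field of a natural atom and for the voltage radiated by a flux qubit.

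---

The fluorescence of a single atom is antibunched [1]. This follows from $\sigma_-^2=0$, provided that $\sigma_-$ is the operator that emits the photons. When a resonator dresses the atom, this role passes to the positive-frequency part of the dipole, whose square need not vanish. Garziano, Ridolfo, De Liberato and Savasta [2] used this observation to predict bunched emission from one two-level system. They found numerically $g^{(2)}(0)\approx3$ for a prepared excited state, once the coupling exceeds about $0.45$ times the atomic frequency, and $g^{(2)}(0)\approx8.7$ for a driven flux qubit with broken parity. Most related work concerns the light leaving the resonator, under coherent [3] or thermal [4,5] excitation. Its bunching can diverge, even at weak coupling, as an incoherent pump is turned off [6], and its multiphoton correlations have recently been calculated [7]. For the atom's own light, spectral filtering [8] and ultrastrong coupling to a waveguide [9] are known to spoil antibunching. To our knowledge, no general law has replaced $G^{(2)}=0$, and the largest possible coincidence rates have remained unknown.

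In this Letter we derive such a law for states without population inversion, at every order, and show that the Rabi model saturates it. Optimal bunching requires no ultrastrong coupling, broken parity, external drive or filter. All results are analytical.

Let $|j\rangle$ be the eigenstates of the coupled system, with energies $0=\omega_0\le\omega_1\le\dots$ and with degenerate states taken in a fixed order. The emitted field is proportional to the positive-frequency part of an atomic observable $O$ [2,3],

$$O^+=\sum_{i<j}O_{ij}\,|i\rangle\langle j| . \tag{1}$$

In a stationary state $\rho=\sum_jp_j|j\rangle\langle j|$, the $N$-photon coincidence rate is proportional to

$$G^{(N)}(t_1,\dots,t_N)=\sum_jp_j\,\big\|O^+(t_N)\cdots O^+(t_1)|j\rangle\big\|^2 . \tag{2}$$

We omit the arguments at equal times, write $G^{(2)}(\tau)$ for a delay $\tau$, and set $g^{(N)}=G^{(N)}/[G^{(1)}]^N$. As in Refs. [2,4], the detection channel is weakly coupled and has vacuum input.

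Our examples use the generalized Rabi Hamiltonian of Ref. [2], understood in the dipole gauge [10] ($\hbar=1$):

$$H=\frac{\omega_a}{2}\sigma_z+\omega_ca^\dagger a+\lambda(a+a^\dagger)\,\mathcal I,\qquad \mathcal I=\cos\theta\,\sigma_x+\sin\theta\,\sigma_z . \tag{3}$$

A natural atom has $\theta=0$, dipole $\sigma_x$ and a far field proportional to $\ddot\sigma_x$. A flux qubit has gap $\Delta=\omega_a\cos\theta$ and bias $\varepsilon=\omega_a\sin\theta$. It radiates a voltage proportional to $\dot{\mathcal I}=i[H,\mathcal I]=-\Delta\sigma_y$.

Our upper bounds hold for any Hamiltonian with a discrete spectrum bounded below, including any number of modes. They require only

$$O=O^\dagger,\qquad \|O\|\le1,\qquad O_{jj}=0 . \tag{4}$$

These conditions hold for $\sigma_x$ at $\theta=0$, in a basis of definite parity. They also hold for the voltage operator $\sigma_y$ at any bias, since it is a time derivative.

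A large $g^{(2)}$ says little by itself, because admixing the ground state raises it at will [2]. Sources should therefore be compared at equal intensity. Consider first the cascade of Ref. [2], which starts from an eigenstate $|n\rangle$ and can end, after two emissions, only in $|0\rangle$. Let $\Pi$ project on the levels below $n$. Since $\sigma_x^2=1$, the vectors $\psi=\sigma_x|n\rangle$ and $\phi=\sigma_x|0\rangle$ are orthonormal, and $G^{(1)}=\|\Pi\psi\|^2$. Thus

$$G^{(2)}=\big|\langle\phi|\Pi-G^{(1)}|\psi\rangle\big|^2\le\big\|(\Pi-G^{(1)})\psi\big\|^2=G^{(1)}\big(1-G^{(1)}\big). \tag{5}$$

At any coupling, this mechanism gives $G^{(2)}\le1/4$ and $G^{(3)}=0$. It cannot give $g^{(2)}>1$ at the intensity $G^{(1)}=1/2$ of a saturated bare atom.

We now consider passive states [11], defined by $p_0\ge p_1\ge\dots$. They include thermal states at all temperatures. Our first result is that, *for every passive state and every observable satisfying Eq. (4)*,

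$$G^{(2)}(\tau)\le G^{(1)}\le\tfrac12\quad\text{for all }\tau, \tag{6}$$

$$G^{(N)}\le M_N\equiv4^{-N}\sum_{n=0}^N\binom Nn e_n\quad\text{for all }N . \tag{7}$$

Here $e_n=1,1,5,61,1385,\dots$ are the secant numbers, $\sec y=\sum_ne_ny^{2n}/(2n)!$. The first four constants $M_N$ are $\frac12,\frac12,\frac54,\frac{13}2$.

To prove this, let $\Pi_d$ project on the first $d$ eigenstates. A passive state is a mixture $\rho=\sum_dw_d\Pi_d/d$, with $w_d=d(p_{d-1}-p_d)\ge0$ and $\sum_dw_d=1$. The inequalities are linear in $\rho$, so it suffices to take $\rho=\Pi_d/d$. The operator $O^+$ preserves the range of $\Pi_d$, where it is a strictly upper triangular matrix $T$. Define

$$A=T+T^\dagger=\Pi_dO\Pi_d,\qquad B=-i(T-T^\dagger).$$

Then $A^2\le1$ and $2T=A+iB$. Below, $\operatorname{tr}$ is the trace divided by $d$, and $\|X\|_p=(\operatorname{tr}|X|^p)^{1/p}$. We have $G^{(N)}=\operatorname{tr}T^{\dagger N}T^N$, and $\operatorname{tr}T^n=0$ for $n\ge1$.

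The use of these vanishing traces goes back to the theory of Volterra operators [12]. Sharp $p$-norm bounds for triangular truncation were recently derived in Ref. [13], using the results of Ref. [14]. Applied directly, they give $G^{(2)}\le8G^{(1)}$. The optimal constants here come from the constraint $A^2\le1$, and Eq. (7) is a matrix counterpart of classical results on conjugate functions [15].

Expanding in $T$ and $T^\dagger$, and using $\operatorname{tr}T^2=\operatorname{tr}T^4=0$, we find

$$\operatorname{tr}A^2=\operatorname{tr}B^2=2G^{(1)},\qquad \operatorname{tr}A^2B^2=2\operatorname{tr}(T^\dagger T)^2 .$$

The first identity gives $G^{(1)}\le1/2$. The Cauchy–Schwarz inequality and the second identity give

$$G^{(2)}(\tau)=\operatorname{tr}\big[T^\dagger(\tau)T(\tau)\,TT^\dagger\big]\le\operatorname{tr}(T^\dagger T)^2=\tfrac12\operatorname{tr}BA^2B\le\tfrac12\operatorname{tr}B^2 ,$$

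which proves Eq. (6).

For higher orders we establish two inequalities:

$$\operatorname{tr}B^{2n}\le e_n , \tag{8}$$

$$\operatorname{tr}Z^{\dagger N}Z^N\le\operatorname{tr}\Big(\frac{Z^\dagger Z+ZZ^\dagger}{2}\Big)^N\quad\text{for every square matrix }Z. \tag{9}$$

With $Z=A+iB$ they imply Eq. (7), because

$$4^NG^{(N)}\le\operatorname{tr}(A^2+B^2)^N\le\operatorname{tr}(1+B^2)^N\le\sum_n\binom Nne_n .$$

The middle step uses the monotonicity of eigenvalues.

To prove Eq. (8), define a linear functional $W$ on polynomials in two commuting variables $u,v$ by $W[(\xi u+\eta v)^n]=\operatorname{tr}(\xi A+\eta B)^n$. It is the symmetrically ordered trace. We need the following consequence of Heinävaara's theorem [14]: if $m$ is even and $f^{(m)}\ge0$, then $t\mapsto\operatorname{tr}f(A+tB)$ has a nonnegative $m$th derivative for all Hermitian $A,B$. Indeed, for Hermitian $X$ and $p>0$ the theorem gives $\operatorname{tr}|X+tB|^p=\int|a+tb|^p\,d\mu(a,b)$ with $\mu\ge0$. On a bounded interval, $f$ is a positive mixture of the functions $|x-c|^{m-1}$ plus a polynomial of degree below $m$, so the statement follows with $X=A-c$.

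For a polynomial $f$, this derivative at $t=0$ equals $W[f^{(m)}(u)v^m]$. It depends only on $f$ near the spectrum of $A$, so we may modify $f$ away from $[-1,1]$. Therefore

$$W[q(u)v^{2k}]\ge0\quad\text{if }q\ge0\text{ on }[-1,1], \tag{10}$$

first for strictly positive polynomials $q$ and then by continuity. The case $k=0$ is immediate.

Now expand $\cos(yu)/\cos y=\sum_jq_j(u)y^{2j}$. We have $q_0=1$, while $q_j''=-q_{j-1}$ and $q_j(\pm1)=0$ for $j\ge1$. By induction, every $q_j$ is concave and nonnegative on $[-1,1]$. Moreover, $W[(u\pm iv)^n]=0$ for $n\ge1$, and $2\cos(yu)\cosh(yv)=\cos y(u+iv)+\cos y(u-iv)$. As formal power series in $y$, we thus have

$$W\Big[\frac{\cos yu}{\cos y}\cosh yv\Big]=\sec y .$$

The coefficient of $y^{2n}$ reads

$$\sum_{k=0}^n\frac{W[q_{n-k}(u)v^{2k}]}{(2k)!}=\frac{e_n}{(2n)!}.$$

All terms are nonnegative by Eq. (10). Keeping only $k=n$ proves Eq. (8).

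To prove Eq. (9), put $P=Z^\dagger Z$, $Q=ZZ^\dagger$ and $S=(P+Q)/2$. By continuity we may assume that $Z$ is invertible. The case $N=1$ is an equality. We use the Bhatia–Kittaneh inequalities [16], valid for $p\ge1$, arbitrary $X,Y$ and positive $P,Q$:

$$2\|XY^\dagger\|_p\le\|X^\dagger X+Y^\dagger Y\|_p,\qquad4\|PQ\|_p\le\|(P+Q)^2\|_p . \tag{11}$$

The first gives $\|Z^2\|_N\le\|S\|_N$. For even $N$, Hölder's inequality then yields $\|Z^N\|_2^2\le\|Z^2\|_N^N\le\operatorname{tr}S^N$.

For $N=2k+1\ge3$, let $V$ be the unitary polar factor of $Z$, so that $Z=Q^{\alpha/2}VP^{(1-\alpha)/2}$ for any $\alpha$. In the $j$th factor of $Z^N$, counted from the left, choose

$$\alpha_{2m+1}=\frac mk,\qquad\alpha_{2m+2}=\frac{k-m}{k+1}.$$

Set $\kappa=k/(k+1)$. Then $Z^N$ is a product of copies of $V$ and of the factors $P^{s/2}Q^{\kappa s/2}$ and $P^{\kappa s/2}Q^{s/2}$. Each type occurs once for every $s=1/k,2/k,\dots,1$. We apply Hölder's inequality with exponents $2(k+1)/s$, whose reciprocals sum to $1/2$. Each factor is bounded by Araki's inequality [17], which states that $\operatorname{tr}(X^{s/2}Y^sX^{s/2})^{r/s}\le\operatorname{tr}(X^{1/2}YX^{1/2})^r$ for $X,Y\ge0$, $0<s\le1$ and $r>0$. The result is

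$$\|Z^N\|_2^2\le\sqrt{\Lambda(P,Q)\Lambda(Q,P)},\qquad\Lambda(P,Q)=\operatorname{tr}(P^{1/2}Q^\kappa P^{1/2})^{k+1}. \tag{12}$$

For $P,Y>0$, the Hiai–Petz inequality [18] and the Golden–Thompson inequality state, respectively, that

$$\operatorname{tr}\big[P^{1/2}(P^{-1/2}YP^{-1/2})^\kappa P^{1/2}\big]^{k+1}\le\operatorname{tr}e^{\ln P+k\ln Y}\le\operatorname{tr}PY^k .$$

Taking $Y=P^{1/2}QP^{1/2}$ gives $\Lambda(P,Q)\le\operatorname{tr}P(PQ)^k$. Exchanging $P$ and $Q$ and taking the adjoint gives $\Lambda(Q,P)\le\operatorname{tr}Q(PQ)^k$. We bound the geometric mean in Eq. (12) by the arithmetic mean and use Eq. (11):

$$\|Z^N\|_2^2\le\operatorname{tr}S(PQ)^k\le\|S\|_N\|PQ\|_{N/2}^k\le\operatorname{tr}S^N .$$

This completes the proof of Eq. (7).

Our second result is that the standard Rabi model saturates all these bounds at once. Take $\theta=0$, $O=\sigma_x$ and the thermal state $\rho_\beta\propto e^{-\beta H}$. Let $\bar n=(e^{\beta\omega_c}-1)^{-1}$, and let $F_\beta=2\lambda\sqrt{\bar n}$ be the thermal field amplitude seen by the atom. Consider any sequence of parameters with

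$$\frac{\lambda}{\omega_c}\to0,\qquad\frac{\omega_a}{F_\beta}\to0,\qquad\frac{F_\beta\,\omega_c}{\omega_a^2}\to0 . \tag{13}$$

An example is $(\lambda,\omega_a,F_\beta)=(r^{-1},r^2,r^3)\,\omega_c$ with $r\to\infty$. The coupling per photon is weak, while the thermal field is strong and slow. The dipole then switches adiabatically between its extreme values, as is familiar from harmonic generation [19].

Introduce the square wave $u(\varphi)=\operatorname{sgn}\cos\varphi$ and its positive-frequency part,

$$u^+(\varphi)=\frac2\pi\sum_{k\ge0}\frac{(-1)^ke^{-i(2k+1)\varphi}}{2k+1}=\frac{u+iv}2,\qquad v=\frac2\pi\ln\Big|\tan\Big(\frac\pi4-\frac\varphi2\Big)\Big| .$$

We prove that, *in the limit (13), for every $N$ and all fixed values of $\omega_ct_i$*,

$$G^{(N)}(t_1,\dots,t_N)\to\overline{\prod_{i=1}^N|u^+(\varphi+\omega_ct_i)|^2}, \tag{14}$$

where the bar averages over $\varphi$. We set $\omega_c=1$ during the proof.

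First, $\rho_\beta$ approaches the product state $\rho_0\propto e^{-\beta a^\dagger a}$, in which the atom is fully mixed. The operator $H-a^\dagger a$ has zero mean in $\rho_0$. Hence the relative entropy of $\rho_0$ with respect to $\rho_\beta$ is $\ln(\mathcal Z_\beta/\mathcal Z_0)$, where $\mathcal Z$ denotes the partition functions. Also, $H\ge(a+\lambda\sigma_x)^\dagger(a+\lambda\sigma_x)-\lambda^2-\omega_a/2$, and the first term is unitarily equivalent to $a^\dagger a$. Pinsker's inequality therefore bounds the trace norm:

$$\|\rho_\beta-\rho_0\|_{\rm Tr}^2\le\beta(2\lambda^2+\omega_a)\to0 . \tag{15}$$

The limit holds because $\beta\le1/\bar n=4\lambda^2/F_\beta^2$, and Eq. (13) implies $F_\beta\to\infty$.

Next, the field in $\rho_0$ is a Gaussian mixture of coherent states of amplitude $|\alpha|e^{-i\varphi}$. The phase is uniform. With $F=2\lambda|\alpha|$, the ratio $F^2/F_\beta^2$ is exponentially distributed with unit mean. For each coherent state, we pass to the interaction picture of the field and displace it to the vacuum [20]. The Hamiltonian becomes exactly

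$$h(t)+\lambda(ae^{-it}+a^\dagger e^{it})\sigma_x,\qquad h(t)=\frac{\omega_a}2\sigma_z+F\cos(t+\varphi)\,\sigma_x .$$

The propagator $U(t)$ of $h$ leaves the field in the vacuum. On normalized states with no photons, Duhamel's formula shows that it differs from the exact propagator by at most $\lambda|t|$. In a product of operators $\sigma_x(t_i)$ we can thus replace each factor by $U^\dagger(t_i)\sigma_xU(t_i)$, starting from the right. The total error is at most $2\lambda\sum_i|t_i|$, uniformly in $F$ and $\omega_a$.

To control the remaining evolution, write $h=\Omega\hat n/2$ with $\hat n=\cos\vartheta\,\sigma_z+\sin\vartheta\,\sigma_x$ and $\Omega^2=\omega_a^2+4F^2\cos^2(t+\varphi)$. Put $\zeta=\dot\vartheta/\Omega=-2F\omega_a\sin(t+\varphi)/\Omega^3$. Since $i[h,\sigma_y]=\Omega\,\partial_\vartheta\hat n$, we have

$$\frac d{dt}\big[U^\dagger(\hat n-\zeta\sigma_y)U\big]=-\dot\zeta\,U^\dagger\sigma_yU .$$

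The function $\zeta$ is monotone in $\sin(t+\varphi)$ and has maximum modulus $\zeta_0=2F/\omega_a^2$. Its total variation per period is therefore $4\zeta_0$. Integrating, and using $\|\sigma_x-u\,\hat n\|^2=2-2|\sin\vartheta|$, we obtain

$$\big\|U^\dagger(t)\sigma_xU(t)-u(t+\varphi)\,\hat n(0)\big\|\le\zeta_0(6+|t|)+\sqrt{2-2|\sin\vartheta(t)|}.$$

For fixed $F/F_\beta>0$ and $\cos(t+\varphi)\ne0$, the right side vanishes in the limit (13). Since $\hat n(0)^2=1$, dominated convergence and Eq. (15) give, for every even $m$,

$$\langle\sigma_x(t_1)\cdots\sigma_x(t_m)\rangle\to\overline{u(\varphi+t_1)\cdots u(\varphi+t_m)} . \tag{16}$$

It remains to take positive-frequency parts. This is a singular operation, so we approximate it by a smooth one. Choose a smooth real even function $b$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. For $L\ge1$, multiply the component of $\sigma_x$ at frequency $\nu$ by $b(\nu/L)-b(2\nu)$, and call the result $\sigma_L$. Both $\sigma_L$ and $\sigma_L^+$ are convolutions of $\sigma_x(t)$ with integrable kernels. The kernel of $\sigma_L$ has $L^1$ norm bounded independently of $L$. The same operation on $u$ gives $u_L$, with $u_L\to u$ and $u_L^+\to u^+$ in every $L^p$, $p<\infty$. For fixed $L$, Eq. (16) and dominated convergence prove Eq. (14) with $\sigma_L^+$ and $u_L^+$ in place of $\sigma_x^+$ and $u^+$.

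The remainder $R=\sigma_x-\sigma_L$ is uniformly bounded. Using the weights $w_d$ of $\rho_\beta$, define

$$\|X\|_{p,\beta}^p=\sum_dw_d\operatorname{tr}|\Pi_dX\Pi_d|^p .$$

Then $\|R\|_{2,\beta}^2\le\langle R^2\rangle$, which tends to $\overline{(u-u_L)^2}$ by Eq. (16). Macaev's theorem [12] states that strict triangular truncation is bounded in the $p$-norm for $1<p<\infty$, with a constant $C_p$ independent of the dimension. Hence $\|\sigma_x^+\|_{p,\beta}$ and $\|\sigma_L^+\|_{p,\beta}$ are uniformly bounded, and for $p\ge2$,

$$\|R^+\|_{p,\beta}\le C_p\|R\|_{p,\beta}\le C_p'\|R\|_{2,\beta}^{2/p}. \tag{17}$$

Now $G^{(N)}=\|\sigma_x^+(t_N)\cdots\sigma_x^+(t_1)\|_{2,\beta}^2$, and all factors preserve the range of every $\Pi_d$. By Hölder's inequality, replacing $\sigma_x^+$ by $\sigma_L^+$ changes $\sqrt{G^{(N)}}$ by at most a constant times $\|R^+\|_{2N,\beta}$. By Eq. (17), this error vanishes when we take the limit (13) and then $L\to\infty$. Equation (14) follows.

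For uniform $\varphi$, the variable $v$ has density $\frac12\operatorname{sech}(\pi v/2)$, whose moment generating function is $\sec y$. Thus $\overline{v^{2n}}=e_n$. Since $|u^+|^2=(1+v^2)/4$, Eq. (14) gives

$$G^{(N)}\to M_N,\qquad g^{(2)}\to2,\quad g^{(3)}\to10,\quad g^{(4)}\to104,\ \dots \tag{18}$$

Every constant in Eqs. (6) and (7) is therefore optimal. The pair rate $G^{(2)}=1/2$ is twice the largest value allowed by Eq. (5). Mixing $\rho_\beta$ with the ground state preserves passivity and multiplies all $G^{(N)}$ by the same factor. Consequently, $1/G^{(1)}$ is the exact upper limit of $g^{(2)}$ in passive states at every intensity.

The emission is also bunched in the temporal sense. The coefficient of $e^{-2im\varphi}$ in $|u^+|^2$ is $2(-1)^mc_m/(\pi^2m)$, where $c_m=1+\frac13+\dots+\frac1{2m-1}$. Hence

$$g^{(2)}(\tau)\to1+\frac{32}{\pi^4}\sum_{m\ge1}\frac{c_m^2}{m^2}\cos(2m\omega_c\tau), \tag{19}$$

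which is strictly below its zero-delay value unless $\omega_c\tau$ is a multiple of $\pi$. Its mean is $1$, so the bunching is not inherited from the thermal fluctuations of the field amplitude.

Equation (18) survives a diamagnetic term $D(a+a^\dagger)^2$ with $D=\lambda^2/\omega_a$, which suppressed the bunching of $\sigma_x$ in Ref. [2]. A Bogoliubov transformation absorbs this term into $\tilde\omega_c=(\omega_c^2+4D\omega_c)^{1/2}$ and $\tilde\lambda=\lambda(\omega_c/\tilde\omega_c)^{1/2}$, and these parameters still satisfy Eq. (13).

Our third result concerns the far field and the output voltage at low temperature. Write $\omega_a\sigma_z=\varepsilon\mathcal I+\Delta\mathcal J$, where $\mathcal J=\cos\theta\,\sigma_z-\sin\theta\,\sigma_x$. At $\Delta=0$, the eigenstates of Eq. (3) are displaced number states $|s,n\rangle$ with $\mathcal I=s=\pm1$. Their energies are $n\omega_c+s\varepsilon/2$, up to a constant. Both $\sigma_y$ and $\mathcal J$ flip $s$. For $m\le n$, their squared matrix elements are the Franck–Condon factors

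$$f_{mn}=e^{-x}x^{n-m}\frac{m!}{n!}\big[L_m^{(n-m)}(x)\big]^2,\qquad x=\frac{4\lambda^2}{\omega_c^2}, \tag{20}$$

where $L_m^{(l)}$ are Laguerre polynomials. The term $\Delta\mathcal J/2$ shifts each eigenvalue by at most $\Delta/2$, and the projectors on isolated groups of levels are continuous in $\Delta$. For a Pauli operator or any of its time derivatives, $\|(O^+)^N|j\rangle\|$ grows at most polynomially in $j$, uniformly for bounded $\Delta$. The limits below can therefore be taken term by term in Eq. (2).

For a natural atom, $\varepsilon=0$ and $\ddot\sigma_x=-\omega_a\dot\sigma_y$, so we may use $O=\dot\sigma_y$. As $\omega_a\to0$, the levels merge into doublets with projectors $K_n$. Transitions within a doublet drop out because their frequency vanishes, and

$$O^+\to-i\omega_c\sum_{m<n}(n-m)K_m\sigma_yK_n .$$

The lowest doublet that can emit $N$ photons is $n=N$, and it must descend one doublet at a time. At low temperature this gives $G^{(N)}\sim\omega_c^{2N}e^{-N\beta\omega_c}\prod_{n<N}f_{n,n+1}$. Thus, for every $\lambda\ne0$,

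$$\lim_{\beta\to\infty}\ \lim_{\omega_a\to0}\ g^{(N)}_{\ddot\sigma_x}=\frac1{N!}\prod_{n=0}^{N-1}\big[L_n^{(1)}(x)\big]^2 . \tag{21}$$

In particular, the limit of $g^{(2)}$ is $(2-x)^2/2$. The right side of Eq. (21) tends to $N!$ at weak coupling and grows as $x^{N(N-1)}$ at strong coupling. The thermal far field of a parity-symmetric atom can therefore be arbitrarily bunched at every order.

For a flux qubit, fix $N\ge2$ and choose $\omega_c/2<\varepsilon<\omega_c$. At $\Delta=0$ the levels are $0,\varepsilon,\omega_c,\omega_c+\varepsilon,\dots$, and consecutive levels are connected by $f_{nn}$ or $f_{n,n+1}$. The first $N$ of these factors are nonzero except at finitely many values of $\lambda$. For $N=2$ they are nonzero for every $\lambda\ne0$. For such couplings and sufficiently small $\Delta>0$, the lowest $N+2$ levels remain distinct and these matrix elements remain nonzero. As $\beta\to\infty$, the term $j=N$ dominates Eq. (2), so

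$$g^{(N)}_{\dot{\mathcal I}}\sim\frac{|O_{01}O_{12}\cdots O_{N-1,N}|^2}{|O_{01}|^{2N}}\,e^{\beta(N\omega_1-\omega_N)},\qquad O=\sigma_y . \tag{22}$$

Boltzmann factors of this kind also govern thermal cavity emission [4,5]. As $\Delta\to0$, the energy $N\omega_1-\omega_N$ tends to $\lfloor N/2\rfloor(2\varepsilon-\omega_c)>0$. The bunching of the voltage therefore diverges on cooling, however weak the coupling. Since $G^{(1)}\propto e^{-\beta\omega_1}$, we also have $g^{(2)}\propto[G^{(1)}]^{-(2-\omega_2/\omega_1)}$. The power tends to $-1$ as $\Delta\to0$ and then $\varepsilon\to\omega_c$. Thus the exponent in $g^{(2)}\le1/G^{(1)}$ cannot be improved for the voltage either, even among thermal states.

The bounds (6) and (7) do not cover driven or inverted states, or the unbounded observable $\ddot\sigma_x$. Their saturation is proved for $\sigma_x$, as a limit in which the atom must remain a two-level system under a field much larger than its splitting. Within this scope, the rule $G^{(N)}=0$ for $N\ge2$ of a bare atom is replaced by the optimal rule $G^{(N)}\le M_N$ for a dressed one. A single resonator mode in thermal equilibrium is enough to approach this limit at all orders, and no other passive environment with a discrete spectrum can exceed it.

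---

[1] H. J. Carmichael and D. F. Walls, J. Phys. B **9**, 1199 (1976); H. J. Kimble, M. Dagenais, and L. Mandel, Phys. Rev. Lett. **39**, 691 (1977).

[2] L. Garziano, A. Ridolfo, S. De Liberato, and S. Savasta, arXiv:1702.00532.

[3] A. Ridolfo, M. Leib, S. Savasta, and M. J. Hartmann, Phys. Rev. Lett. **109**, 193602 (2012).

[4] A. Ridolfo, S. Savasta, and M. J. Hartmann, Phys. Rev. Lett. **110**, 163601 (2013).

[5] T. Ye, C. Wang, and Q.-H. Chen, Physica A **609**, 128364 (2023).

[6] Á. Nodar, R. Esteban, U. Muniain, M. J. Steel, J. Aizpurua, and M. K. Schmidt, Phys. Rev. Research **5**, 043213 (2023).

[7] Y.-X. Zhang, C. Wang, and Q.-H. Chen, arXiv:2603.27160; W. Huang, Q. Bin, Y. Wu, and X.-Y. Lü, arXiv:2603.14201.

[8] C. L. Phillips *et al.*, arXiv:2002.08192; J. C. López Carreño *et al.*, arXiv:2108.03226.

[9] N. Gheeraert *et al.*, Phys. Rev. A **98**, 043816 (2018).

[10] O. Di Stefano *et al.*, Nat. Phys. **15**, 803 (2019).

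[11] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978); A. Lenard, J. Stat. Phys. **19**, 575 (1978).

[12] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (AMS, Providence, 1970), Chap. III.

[13] Z. Long, arXiv:2610.10158.

[14] O. Heinävaara, *Tracial joint spectral measures*, arXiv:2310.03227.

[15] A. Zygmund, *Trigonometric Series* (Cambridge University Press, 1959), Chap. VII; E. M. Stein and G. Weiss, J. Math. Mech. **8**, 263 (1959).

[16] R. Bhatia and F. Kittaneh, SIAM J. Matrix Anal. Appl. **11**, 272 (1990); Linear Algebra Appl. **308**, 203 (2000).

[17] H. Araki, Lett. Math. Phys. **19**, 167 (1990).

[18] F. Hiai and D. Petz, Linear Algebra Appl. **181**, 153 (1993).

[19] M. Yu. Ivanov and P. B. Corkum, Phys. Rev. A **48**, 580 (1993); A. E. Kaplan and P. L. Shkolnikov, Phys. Rev. A **49**, 1275 (1994).

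[20] B. R. Mollow, Phys. Rev. A **12**, 1919 (1975).
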